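\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{A short proof of the Shan--Zhou theorem on\\ cover-free families of finite vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cover-free families of sets have a natural counterpart in vector spaces. A family of $k$-dimensional subspaces of $\mathbb{F}_q^n$ is cover-free if none of its members is spanned by its intersections with two other members. Shan and Zhou bounded the size of such a family and showed that the bound is attained exactly by certain families built from $q$-Steiner systems. We give a short, self-contained proof of their theorem for all $q$ and all $n\geq k+1$. The bound comes from the fact that a complete flag contains private subspaces of at most one member. The extremal families are then found from the same count, with no use of a shadow theorem or of the classification of maximum intersecting families.
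\end{abstract}

\section{Introduction}

A family of sets is {\it cover-free} if none of its members lies in the union of two others. Such families go back to the superimposed codes of Kautz and Singleton \cite{KS}, and they are used in group testing \cite{HS} and in cryptography \cite{SSW}. For families of sets of equal size, the basic extremal result is due to Erd\H{o}s, Frankl and F\"{u}redi.

\begin{thm}\label{sets}{\rm(\cite[Theorem 1]{EFF})}
Let $\cF$ be a cover-free family of $k$-subsets of an $n$-set, where $k\geq 1$ and $n\geq k+2$.
\begin{itemize}
\item[\rm(i)] If $k=2t$, then $|\cF|\leq\binom{n-1}{t}\big/\binom{2t-1}{t}$. The families attaining this bound are those obtained by adding one new point to all blocks of a Steiner system $S(t,2t-1,n-1)$.
\item[\rm(ii)] If $k=2t-1$, then $|\cF|\leq\binom{n}{t}\big/\binom{2t-1}{t}$. The families attaining this bound are the Steiner systems $S(t,2t-1,n)$.
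\end{itemize}
\end{thm}

We are concerned with the vector space version of this result. Fix an $n$-dimensional space $V$ over $\mathbb{F}_q$. We write $A\leq B$ for inclusion of subspaces, and we call a subspace of dimension $j$ a {\it $j$-subspace}. The set of $j$-subspaces of $V$ is denoted by $\qb{V}{j}$, and its size is
\[
\qb{n}{j}=\prod_{i=0}^{j-1}\frac{q^{n-i}-1}{q^{j-i}-1}.
\]
Following Shan and Zhou \cite{SZ}, we call $\cF\subseteq\qb{V}{k}$ {\it cover-free} if
\[
F_0\neq(F_0\cap F_1)+(F_0\cap F_2)\quad\text{for all distinct }F_0,F_1,F_2\in\cF.
\]
A {\it $q$-Steiner system} $S_q(t,k,n)$ on $V$ is a family of $k$-subspaces that covers each $t$-subspace of $V$ exactly once. Counting $t$-subspaces shows that it has $\qb{n}{t}\big/\qb{k}{t}$ members. The purpose of this note is to give a new proof of the following theorem.

\begin{thm}\label{main}{\rm(\cite[Theorem 1.2]{SZ})}
Let $\cF\subseteq\qb{V}{k}$ be cover-free, where $k\geq1$ and $n\geq k+1$.
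\begin{itemize}
\item[\rm(i)] If $k=2t$, then
\[
|\cF|\leq\frac{\qb{n-1}{t}}{\qb{2t-1}{t}}.
\]
This bound is attained precisely when $\cF=\{E\oplus S:S\in\cS\}$ for some decomposition $V=E\oplus W$ with $\dim E=1$ and some $q$-Steiner system $\cS$ of type $S_q(t,2t-1,n-1)$ on $W$.
\item[\rm(ii)] If $k=2t-1$, then
\[
|\cF|\leq\frac{\qb{n}{t}}{\qb{2t-1}{t}}.
\]
This bound is attained precisely when $\cF$ is an $S_q(t,2t-1,n)$ on $V$.
\end{itemize}
\end{thm}

To our knowledge, the only earlier proof is the one in \cite{SZ}, which adapts the argument of \cite{EFF}. It obtains the bound from a three-case weight function on $t$-subspaces, and it needs a separate estimate when $n<3t-1$. Its treatment of equality relies on the Erd\H{o}s--Ko--Rado theorem for vector spaces with its extremal families \cite{FW,T}, and on a shadow inequality derived from a theorem of Chowdhury and Patk\'{o}s \cite{CP}. More recently, Feng, Shangguan, Yang and Zhang \cite{FSYZ} considered covers by any fixed number of members and found the maximum size asymptotically as $n\to\infty$.

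We count complete flags instead of $t$-subspaces, in the manner of Lubell's proof of Sperner's theorem \cite{L}. A flag contains private subspaces of at most one member of $\cF$, and each member accounts for a definite proportion of all flags. This proves both bounds at once. When a bound is attained, every flag is accounted for, and this quickly determines the structure of $\cF$.

Besides Lubell's idea, we borrow the following. The use of private subspaces and Lemma~\ref{split} come from \cite{EFF} and \cite[Lemma 3.1]{SZ}. The averaging in Lemma~\ref{average}(ii) is the argument of Greene and Kleitman \cite{GK} for a special case of the Erd\H{o}s--Ko--Rado bound. Lemma~\ref{one} is a form of \cite[Lemma 3.10]{SZ}, with a different proof. Dimensions $j$ and $k-j$ are also paired by Currier and Shahriari \cite{CS} in a related problem. Everything we use is proved below.

We first dispose of the easy direction of Theorem~\ref{main}.

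\begin{pro}\label{construction}
The families built from $q$-Steiner systems in Theorem~\ref{main} are cover-free and attain the stated bounds.
\end{pro}

\begin{proof}
Their sizes are given by the formula for the size of a $q$-Steiner system. Let $F_0,F_1,F_2$ be distinct members. In (ii), both $F_0\cap F_1$ and $F_0\cap F_2$ have dimension at most $t-1$, so their sum has dimension at most $2t-2<k$. In (i), both have dimension at most $t$ and contain $E$, so their sum has dimension at most $2t-1<k$.
\end{proof}

\section{Preliminaries}

This section contains two elementary counting lemmas. All random choices in the paper are uniform.

\begin{lem}\label{average}
Let $F$ be a $k$-dimensional space over $\mathbb{F}_q$. Let $\cP$ be a set of subspaces of $F$ that contains $A$ or $B$ whenever $F=A\oplus B$, and let $p_j$ be the proportion of the $j$-subspaces of $F$ that belong to $\cP$. Then
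\begin{itemize}
\item[\rm(i)] $p_j+p_{k-j}\geq1$ for $0\leq j\leq k$;
\item[\rm(ii)] $p_t\geq q^t/(q^t+1)$ if $k=2t\geq 2$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $g\in GL(F)$ at random. For each $j$-subspace $A$ of $F$ we have $\Pr(gA\in\cP)=p_j$. For (i), fix a decomposition $F=A\oplus B$ with $\dim A=j$. At least one of $gA$ and $gB$ belongs to $\cP$, so $p_j+p_{k-j}\geq1$.

For (ii), identify $F$ with $\mathbb{F}_{q^t}^2$. Its $q^t+1$ one-dimensional subspaces over $\mathbb{F}_{q^t}$ are pairwise complementary $t$-subspaces over $\mathbb{F}_q$. Hence at least $q^t$ of their images under $g$ belong to $\cP$. Taking expectations gives $(q^t+1)p_t\geq q^t$.
\end{proof}

A {\it flag} is a chain $V_0<V_1<\cdots<V_n$ of subspaces of $V$ with $\dim V_j=j$. Given $1\leq k<n$, put $a_{k+1}=0$ and
\[
a_j=\frac{\qb{k}{j}}{\qb{n}{j}}=\prod_{i=0}^{j-1}\frac{q^{k-i}-1}{q^{n-i}-1},
\qquad w_j=a_j-a_{j+1}\qquad(0\leq j\leq k).
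\]

\begin{lem}\label{flag}
Fix $F\in\qb{V}{k}$. For a random flag, let $J$ be the largest index with $V_J\leq F$. Then
\begin{itemize}
\item[\rm(i)] $w_0>w_1>\cdots>w_k>0$;
\item[\rm(ii)] $\Pr(J=j)=w_j$ for $0\leq j\leq k$, and given $J=j$, the subspace $V_j$ is uniformly distributed on $\qb{F}{j}$.
\end{itemize}
\end{lem}

\begin{proof}
For $0\leq j<k$ we have
\[
\frac{a_{j+1}}{a_j}=\frac{q^{k-j}-1}{q^{n-j}-1}<\frac1q\leq\frac12,
\]
so $w_j>a_{j+1}\geq w_{j+1}$. Also $w_k=a_k>0$, and (i) follows. For (ii), note that $\Pr(J\geq j)=\Pr(V_j\leq F)=a_j$. The stabilizer of $F$ in $GL(V)$ permutes the flags with $J=j$ and acts transitively on $\qb{F}{j}$, which gives the last assertion.
\end{proof}

\section{Proof of Theorem~\ref{main}}

From now on $\cF\subseteq\qb{V}{k}$ is cover-free and $n\geq k+1$. We use the following terms.
\begin{itemize}
\item A {\it member} is an element of $\cF$.
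\item A subspace is {\it private} if it lies in exactly one member $F$. We then say that it is {\it private to $F$}.
\item $p_j(F)$ is the proportion of the $j$-subspaces of a member $F$ that are private.
\item $b$ is the upper bound claimed in Theorem~\ref{main} for the given $k$ and $n$.
\end{itemize}
The cover-free condition is used only through the next lemma.

\begin{lem}\label{split}
If a member $F$ equals $A\oplus B$, then $A$ or $B$ is private to $F$.
\end{lem}

\begin{proof}
Otherwise $A\leq F_1$ and $B\leq F_2$ for some members $F_1,F_2$ different from $F$, and so $F=(F\cap F_1)+(F\cap F_2)$. If $F_1=F_2$, this gives $F\leq F_1$, which is impossible. If $F_1\neq F_2$, it contradicts the cover-free condition.
\end{proof}

Thus Lemma~\ref{average} applies to the private subspaces of each member.

\subsection{The proof of inequality}

Say that a flag {\it selects} a member $F$ if one of its terms is private to $F$. Let $P(F)$ be the probability that a random flag selects $F$.

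\begin{lem}\label{share}
Every member $F$ satisfies $P(F)\geq1/b$. If $P(F)=1/b$, then $p_j(F)=0$ for $j<k/2$, $p_j(F)=1$ for $k/2<j\leq k$, and, when $k=2t$, $p_t(F)=q^t/(q^t+1)$.
\end{lem}

\begin{proof}
Write $p_j=p_j(F)$. A subspace of $F$ that contains a private subspace is itself private. So a flag selects $F$ exactly when its last term inside $F$ is private, and Lemma~\ref{flag}(ii) gives
\[
P(F)=\sum_{j=0}^{k}w_jp_j.
\]
For $j<k/2$, Lemmas~\ref{average}(i) and~\ref{flag}(i) give
\begin{equation}\label{pair}
w_jp_j+w_{k-j}p_{k-j}=(w_j-w_{k-j})p_j+w_{k-j}(p_j+p_{k-j})\geq w_{k-j},
\end{equation}
with equality only if $p_j=0$ and $p_{k-j}=1$.

If $k=2t-1$, summing \eqref{pair} over $0\leq j\leq t-1$ yields
\[
P(F)\geq w_t+\cdots+w_k=a_t=\frac1b.
\]
If $k=2t$, the same sum gives $P(F)\geq a_{t+1}+w_tp_t$. By Lemma~\ref{average}(ii),
\begin{align*}
P(F)&\geq a_{t+1}+\frac{q^t}{q^t+1}(a_t-a_{t+1})
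=\frac{a_t}{q^t+1}\left(q^t+\frac{q^t-1}{q^{n-t}-1}\right)\\
&=a_t\cdot\frac{q^t-1}{q^{2t}-1}\cdot\frac{q^n-1}{q^{n-t}-1}
=\prod_{i=1}^{t}\frac{q^{2t-i}-1}{q^{n-i}-1}=\frac1b.
\end{align*}
If $P(F)=1/b$, then equality holds in each instance of \eqref{pair} and, for even $k$, in Lemma~\ref{average}(ii). This is the second assertion.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem~\ref{main}]
A flag selects at most one member. Indeed, if $V_i$ is private to $F$ and $V_j$ is private to $F'$, where $i\leq j$, then $V_i\leq F'$ and so $F'=F$. Therefore
\begin{equation}\label{total}
\frac{|\cF|}{b}\leq\sum_{F\in\cF}P(F)\leq1.\qedhere
\end{equation}
\end{proof}

\subsection{The case of equality}

Assume now that $|\cF|=b$. By \eqref{total}, every flag selects a member, and $P(F)=1/b$ for every member $F$.

\begin{proof}[Proof of Theorem~\ref{main}{\rm(ii)} for equality]
By Lemma~\ref{share}, $p_t(F)=1$ for every member $F$, so no $t$-subspace lies in two members. The members thus contain $b\qb{2t-1}{t}=\qb{n}{t}$ distinct $t$-subspaces, that is, all of them. Hence $\cF$ is an $S_q(t,2t-1,n)$. The converse is Proposition~\ref{construction}.
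\end{proof}

For the rest of this section let $k=2t$. Lemma~\ref{share} gives (a) and (b) below.
\begin{itemize}
\item[(a)] Distinct members meet in dimension at most $t$.
\item[(b)] Every member $F$ has $p_t(F)=q^t/(q^t+1)$.
\item[(c)] If a $t$-subspace $T$ of $V$ is not private, then every $(t+1)$-subspace $U$ containing $T$ lies in a member.
\end{itemize}
To see (c), extend $T<U$ to a flag. Some term of this flag is private. That term has dimension at least $t$ by Lemma~\ref{share}, and it is not $T$, so it contains $U$.

\begin{lem}\label{one}
A hyperplane $B$ of a private $t$-subspace lies in at most one non-private $t$-subspace of $V$.
\end{lem}

\begin{proof}
Let $T$ be any private $t$-subspace containing $B$, say private to $F$. If $N$ is a non-private $t$-subspace containing $B$, then $T+N$ has dimension $t+1$. By (c) it lies in a member, and this member must be $F$. So $F$ contains every such $N$.

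As $F\neq V$, there is a $t$-subspace $T'$ that contains $B$ and does not lie in $F$. By the previous paragraph $T'$ is private, to some member $F'\neq F$. Applying that paragraph to $T'$ as well, we see that every such $N$ lies in $F\cap F'$. By (a), there is at most one.
\end{proof}

Call a subspace of $V$ {\it good} if it lies in some private $t$-subspace, and {\it bad} otherwise. Lemma~\ref{one} carries over to all smaller dimensions.

\begin{lem}\label{step}
A good $j$-subspace $A$ with $j<t$ lies in at most one bad $(j+1)$-subspace.
\end{lem}

\begin{proof}
Let $T$ be a private $t$-subspace containing $A$. Suppose that $A$ lies in two distinct bad $(j+1)$-subspaces $H$ and $H'$, and put $L=H+H'$, so that $\dim L=j+2$. Since $H\nleq T$, the subspace $T\cap L$ either equals $A$ or has $A$ as a hyperplane. In both cases we can choose a hyperplane $B$ of $T$ with $B\cap L=A$. Then $B+H$ and $B+H'$ have dimension $t$, and they are distinct because their sum $B+L$ has dimension $t+1$. Neither is private, as $H$ and $H'$ are bad. This contradicts Lemma~\ref{one}.
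\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(i)} for equality]
We first show that some $1$-subspace is bad. Suppose not, and fix a member $F$. Choose a random chain $A_1<\cdots<A_t$ of subspaces of $F$ with $\dim A_j=j$. Then $A_1$ is good. Given $A_1,\ldots,A_j$ with $j<t$, there are $(q^{2t-j}-1)/(q-1)$ equally likely choices for $A_{j+1}$. If $A_j$ is good, at most one of them is bad, by Lemma~\ref{step}. Finally, $A_t$ is uniformly distributed on $\qb{F}{t}$, and it is good only if it is private. Hence
\[
p_t(F)\geq\prod_{j=1}^{t-1}\left(1-\frac{q-1}{q^{2t-j}-1}\right)
=\prod_{j=1}^{t-1}\frac{q(q^{2t-j-1}-1)}{q^{2t-j}-1}
=\frac{q^{2t}-q^t}{q^{2t}-q},
\]
where the products are empty if $t=1$. The right side exceeds $\frac{q^{2t}-q^t}{q^{2t}-1}=\frac{q^t}{q^t+1}$, contrary to (b).

So let $E$ be a bad $1$-subspace. No $t$-subspace containing $E$ is private. By (c) and (a), every $(t+1)$-subspace containing $E$ lies in exactly one member. Write $V=E\oplus W$ and put
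\[
\cS=\{F\cap W:F\in\cF,\ E\leq F\}\subseteq\qb{W}{2t-1}.
\]
If $E\leq F$, then $F=E\oplus(F\cap W)$, and a $t$-subspace $T$ of $W$ lies in $F\cap W$ exactly when $E\oplus T\leq F$. Hence $\cS$ is an $S_q(t,2t-1,n-1)$ on $W$. In particular $|\cS|=b=|\cF|$, so every member contains $E$, and $\cF=\{E\oplus S:S\in\cS\}$. The converse is Proposition~\ref{construction}.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Concluding remarks}

The same argument proves Theorem~\ref{sets}, with maximal chains of subsets in place of flags. The averaging in Lemma~\ref{average}(ii) is then done over a pair of complementary $t$-subsets and gives $p_t\geq1/2$, while the product in the last proof becomes $t/(2t-1)>1/2$. The only step that needs a different justification is Lemma~\ref{flag}(i). For sets one has
\[
w_j=\frac{\binom{k}{j}}{\binom{n}{j}}\cdot\frac{n-k}{n-j},
\qquad
\frac{w_{j+1}}{w_j}=\frac{k-j}{n-j-1},
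\]
so the numbers $w_j$ decrease strictly if and only if $n\geq k+2$. Over $\mathbb{F}_q$ they already do so for $n=k+1$. This explains the different hypotheses on $n$ in the two theorems.

\begin{thebibliography}{99}

\bibitem{CP} A. Chowdhury and B. Patk\'{o}s, Shadows and intersections in vector spaces, J. Combin. Theory Ser. A 117 (2010), 1095--1106.

\bibitem{CS} G. Currier and S. Shahriari, $3$-cluster-free families of subspaces, arXiv:2403.04895 (2024).

\bibitem{EFF} P. Erd\H{o}s, P. Frankl and Z. F\"{u}redi, Families of finite sets in which no set is covered by the union of two others, J. Combin. Theory Ser. A 33 (1982), 158--166.

\bibitem{FSYZ} B. Feng, C. Shangguan, Y. Yang and C. Zhang, An Erd\H{o}s Matching Conjecture for vector spaces, arXiv:2606.24529 (2026).

\bibitem{FW} P. Frankl and R.M. Wilson, The Erd\H{o}s--Ko--Rado theorem for vector spaces, J. Combin. Theory Ser. A 43 (1986), 228--236.

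\bibitem{GK} C. Greene and D.J. Kleitman, Proof techniques in the theory of finite sets, in: Studies in Combinatorics (G.-C. Rota, ed.), MAA Stud. Math. 17, Math. Assoc. America, 1978, 22--79.

\bibitem{HS} F.K. Hwang and V.T. S\'{o}s, Non-adaptive hypergeometric group testing, Studia Sci. Math. Hungar. 22 (1987), 257--263.

\bibitem{KS} W.H. Kautz and R.C. Singleton, Nonrandom binary superimposed codes, IEEE Trans. Inform. Theory 10 (1964), 363--377.

\bibitem{L} D. Lubell, A short proof of Sperner's lemma, J. Combin. Theory 1 (1966), 299.

\bibitem{SZ} Y. Shan and J. Zhou, On cover-free families of finite vector spaces, arXiv:2407.20614 (2024).

\bibitem{SSW} J.N. Staddon, D.R. Stinson and R. Wei, Combinatorial properties of frameproof and traceability codes, IEEE Trans. Inform. Theory 47 (2001), 1042--1049.

\bibitem{T} H. Tanaka, Classification of subsets with minimal width and dual width in Grassmann, bilinear forms and dual polar graphs, J. Combin. Theory Ser. A 113 (2006), 903--910.

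\end{thebibliography}
\end{document}
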